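\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\br}{\{\cdot,\cdot\}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title{Hamiltonisation of nonholonomic systems with gyroscopic terms and the Chaplygin sphere in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
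\maketitle

\begin{abstract}
Under the usual dimension assumption, we give necessary and sufficient conditions for a reduced nonholonomic system with a gyroscopic term to become Hamiltonian after a gauge transformation by a 3-form and a change of time. For purely kinetic Lagrangians, we show that any smooth Poisson bracket which Hamiltonises the system can be replaced by one of this type. We then prove that the Chaplygin sphere with a gyrostat in $\R^n$, $n\ge3$, has a gauge Hamiltonisation if and only if either $n=3$, or the gyrostat is absent and the inertia operator is Ad-invariant. If $n\ge4$ and the mass tensor has distinct eigenvalues, then, whatever the gyrostat, no smooth Poisson bracket at all Hamiltonises the system with its energy as Hamiltonian, and no gauge transformation does so on any non-zero momentum level.
\end{abstract}

\section{Introduction}

The energy of a nonholonomic system generates its motion through a bracket that violates the Jacobi identity \cite{vdSM}. After reduction by symmetries, and possibly a change of time, the equations are sometimes truly Hamiltonian. This phenomenon, called \emph{Hamiltonisation}, goes back to Chaplygin's reducing multiplier method, see \cite{Ehlers,GNMa}. The main geometric tool for finding such a structure is a \emph{gauge transformation} of the bracket \cite{GN10,BaGa,GNMo,BalYap}.

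Garc\'ia-Naranjo, Marrero, Mart\'in de Diego and Petit Vald\'es \cite{GMMP} extended this tool to Lagrangians with a gyroscopic term. They proved that it produces the Hamiltonisation of the three-dimensional Chaplygin sphere with a gyrostat found in \cite{BorMam}. They give no general conditions for Hamiltonisation, and they leave open the gyroscopic version of the theorem of \cite{GNMo} which turns first integrals into Casimirs. Here we settle both points, and we determine how far their theorem on the sphere extends to higher dimensions.

\subsection{Motivation: the multi-dimensional Chaplygin sphere}

Fedorov and Kozlov \cite{FeKo} introduced the Chaplygin sphere in $\R^n$ and found its invariant measure. Hochgerner and Garc\'ia-Naranjo \cite{HGN} proved that the homogeneous sphere is Hamiltonian on each level of the $SO(n-1)$-momentum, and stated the general case for $n\ge4$ as an open problem. Jovanovi\'c \cite{Jova} Hamiltonised the zero momentum level for a special family of inertia operators. The problem at non-zero momentum is left open there and in \cite{Hoch}, and we know of no later solution.

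\subsection{The Hamiltonisation problem}\label{ss:def}

In shape coordinates $s^i$ and momenta $\mu_a=g_{ab}v^b$, the reduced equations are $\dot F=\{F,H\}$, where $H=\frac12g^{ab}\mu_a\mu_b+V(s)$ and
\[
\{s^i,s^j\}=0,\qquad \{s^i,\mu_a\}=\rho^i_a(s),\qquad \{\mu_a,\mu_b\}=-C^c_{ab}(s)\mu_c+\beta_{ab}(s).
\]
The 2-form $\beta$ comes from the gyroscopic term. Points with $\mu=0$ are called \emph{rest states}. We distinguish three notions, from the widest to the narrowest.
\begin{itemize}
\item A \emph{Hamiltonisation} on an open set consists of a smooth Poisson bracket $\br^*$ and a smooth function $f>0$ with $\{F,H\}^*=f\{F,H\}$ for all $F$. The Hamiltonian is always the energy.
\item It is a \emph{gauge Hamiltonisation} if $\br^*=f(\br+c)$, where the bivector $c$ changes only the brackets $\{\mu_a,\mu_b\}$. It may depend arbitrarily on $(s,\mu)$.
\item It is \emph{affine} if $c(\mu_a,\mu_b)=\Lambda_{abc}(s)v^c$ for a 3-form $\Lambda$. This is the notion used in \cite{GMMP}.
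\end{itemize}

\subsection{Summary of results}

Theorem \ref{th:Cas} characterises the affine functions that a 3-form can turn into Casimirs. Theorem \ref{th:crit} characterises affine Hamiltonisations, for arbitrary $f$ and with no assumption on first integrals. It gives $\Lambda$ explicitly, apart from its restriction to the group orbits. Related criteria are known for Chaplygin systems \cite{GNMa,DGJ} and, in the presence of conserved momenta, for individual leaves \cite{BalFer}.

Theorem \ref{th:arb} concerns arbitrary Poisson brackets. If $V=0$ and $\beta=0$, a Hamiltonisation near a rest state yields an affine one. If $\beta\neq0$, the theorem gives obstructions.

For the sphere with a gyrostat, Theorem \ref{th:sphere} is a complete classification of the gauge Hamiltonisable cases in all dimensions. Theorem \ref{th:level} answers the question of \cite{HGN} negatively on every non-zero momentum level of a sphere whose mass tensor has distinct eigenvalues. Theorem \ref{th:wide} excludes all smooth Poisson brackets for such a sphere, and for generic inertia operators. Remark \ref{rmk:open} lists the cases that remain undecided.

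\subsection{Structure of the paper}

Section \ref{s:bracket} sets up the reduced bracket. Sections \ref{s:gauge} and \ref{s:arb} contain the general theory. The results on the sphere are stated in Section \ref{s:desc} and proved in Section \ref{s:proofs}.

\section{Almost-Poisson formulation}\label{s:bracket}

\subsection{The reduced bracket and its gauge transformations}

Let $L=\frac12g(\dot q,\dot q)+\eta(\dot q)-V$ be a Lagrangian on $Q$, with constraint distribution $\D$. Suppose that a group $G$ acts freely and properly on $Q$ and preserves $L$ and $\D$. Put $S=Q/G$ and $A=\D/G$. Sections of the vector bundle $A\to S$ are invariant sections of $\D$. The bundle carries the metric $g$, the projection $\rho:A\to TS$, the 2-form $\beta=d\eta|_\D$, and the orthogonal projection $[\cdot,\cdot]_A$ of the Lie bracket onto $\D$.

We identify the reduced phase space with $A^*$ through $\mu=g(v,\cdot)$, which is the momentum of \cite{GMMP} minus $\eta|_\D$. A section $Y$ of $A$ defines the linear function $Y^\ell=g(v,Y)$. The letters $u,u'$ denote \emph{basic} functions, that is, functions on $S$. In these variables the reduced bracket of \cite[Sections 4 and 5]{GMMP} is
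\begin{equation}\label{eq:bracket}
\{Y^\ell,Z^\ell\}=-[Y,Z]_A^\ell+\beta(Y,Z),\qquad \{u,Y^\ell\}=\rho(Y)u,\qquad\{u,u'\}=0.
\end{equation}
The dynamics is $X=\{\cdot,H\}$, with $H=\frac12g(v,v)+V$. The gauge transformation $\br^\Lambda$ by a 3-form $\Lambda$ on $A$ generates the same dynamics. It is obtained by replacing $[\cdot,\cdot]_A$ with $[\cdot,\cdot]_\Lambda$, where
\[
g([Y,Z]_\Lambda,W)=g([Y,Z]_A,W)-\Lambda(Y,Z,W).
\]

Formula \eqref{eq:bracket} makes sense for any bundle map $\rho$, any 2-form $\beta$ and any skew bracket $[\cdot,\cdot]_A$ obeying the Leibniz rule with anchor $\rho$. We call the resulting bracket \emph{linear} if $\beta=0$.

\begin{lemma}\label{l:lin}
If two linear brackets give the same Hamiltonian vector field to $T=\frac12g(v,v)$, then they differ by the gauge transformation by a unique 3-form.
\end{lemma}
\begin{proof}
The anchors agree because $\{u,T\}=\rho(v)u$. Hence $\Lambda(Y,Z,W):=g([Y,Z]_A-[Y,Z]'_A,W)$ is a tensor, skew in $Y,Z$. It is alternating because $\Lambda(Y,v,v)=\{Y^\ell,T\}'-\{Y^\ell,T\}=0$.
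\end{proof}

We will also use a fact of linear algebra, which follows by splitting $A=N\oplus N^\perp$.

\begin{lemma}\label{l:ext}
Let $N\subset A$ be a subbundle and $\sigma$ a trilinear form on $A\times A\times N$. Suppose that $\sigma$ is skew in its first two arguments, and in its last two when both lie in $N$. Then $\sigma$ extends to a 3-form on $A$. The restriction of the extension to $N^\perp$ is arbitrary and determines it.
\end{lemma}

\subsection{The Jacobi identity}

Write $\cyc$ for the cyclic sum and $\Jac(F_1,F_2,F_3)=\cyc\{F_1,\{F_2,F_3\}\}$. Define the tensors
\begin{align*}
\delta(Y,Z)&=\rho[Y,Z]_A-[\rho Y,\rho Z],\\
d_A\beta(Y,Z,W)&=\cyc\big(\rho(Y)\beta(Z,W)-\beta([Y,Z]_A,W)\big).
\end{align*}
We write $\delta_\Lambda$ and $d_\Lambda$ for the same objects built from $[\cdot,\cdot]_\Lambda$. Substitution of \eqref{eq:bracket} gives $\Jac(u,u',\cdot)=0$ and
\begin{equation}\label{eq:jac}
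\begin{split}
\Jac(u,Y^\ell,Z^\ell)&=-\delta(Y,Z)u,\\
\Jac(Y^\ell,Z^\ell,W^\ell)&=\big(\cyc[Y,[Z,W]_A]_A\big)^\ell-d_A\beta(Y,Z,W).
\end{split}
\end{equation}
For any almost-Poisson bracket, the rescaling $e^\phi\br$ is Poisson if and only if
\begin{equation}\label{eq:conf}
\Jac(F_1,F_2,F_3)+\cyc\{F_1,\phi\}\{F_2,F_3\}=0 .
\end{equation}
The left hand side is a trivector, so it suffices to test it on basic and linear functions.

\section{Hamiltonisation by gauge transformations}\label{s:gauge}

\subsection{Affine first integrals as Casimirs}

For mechanical Lagrangians and linear integrals, the following result is due to Garc\'ia-Naranjo and Montaldi \cite{GNMo}. We use their choice of 3-form.

\begin{thm}\label{th:Cas}
Let $I_a=Z_a^\ell+u_a$ be affine functions, with the $Z_a$ pointwise independent. There is a 3-form $\Lambda$ such that all $I_a$ are Casimirs of $\br^\Lambda$ if and only if every $I_a$ is a first integral and $\rho(Z_a)=0$.
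\end{thm}
\begin{proof}
A Casimir commutes with $H$ and with basic functions, which proves necessity. Conversely, $\rho(Z_a)=0$ implies that $\alpha_a(Y,W):=g([Z_a,Y]_A,W)$ is a tensor, and
\begin{align*}
\{I_a,Y^\ell\}^\Lambda&=\Lambda(Z_a,Y,v)-\alpha_a(Y,v)+\beta(Z_a,Y)+\rho(Y)u_a,\\
X(I_a)&=-\alpha_a(v,v)+\beta(Z_a,v)+\rho(v)u_a .
\end{align*}
Since $X(I_a)=0$, the tensor $\alpha_a$ is skew and $\beta(Z_a,Y)+\rho(Y)u_a=0$ for all $Y$. So it suffices to solve $\Lambda(\cdot,\cdot,Z_a)=\alpha_a$. This is possible by Lemma \ref{l:ext}, because $\alpha_a(Y,Z_b)=-g([Z_a,Z_b]_A,Y)$ is skew in $a,b$.
\end{proof}

\subsection{Necessary and sufficient conditions}

For the rest of this section we assume that $\rho$ is onto, which is the usual \emph{dimension assumption}, and that $k:=\dim S\ge2$. Put $\K=\ker\rho$, and let $w^h\in\K^\perp$ be the lift of $w\in TS$. Define
\[
\tau(Y,Z,W)=g(\delta(Y,Z)^h,W),\qquad Y,Z\in A,\quad W\in\K^\perp .
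\]
Consider the following equation for a section $\theta$ of $A^*$:
\begin{equation}\label{eq:simple}
\tau(Y,W,W)=\theta(Y)g(W,W)-\theta(W)g(Y,W),\qquad Y\in A,\quad W\in\K^\perp .
\end{equation}
It has at most one solution. Indeed, the trace in $W$ of the right hand side is $(k-1)\theta(Y)$ for $Y\in\K^\perp$, and $k\,\theta(Y)$ for $Y\in\K$. If \eqref{eq:simple} holds, then by Lemma \ref{l:ext} there are 3-forms with
\begin{equation}\label{eq:Lambda}
\Lambda(Y,Z,W)=\tau(Y,Z,W)-\theta(Y)g(Z,W)+\theta(Z)g(Y,W),\qquad W\in\K^\perp .
\end{equation}
They are parametrised by $\Lambda|_\K$. In particular, $\Lambda$ is unique if $\operatorname{rank}\K\le2$.

\begin{thm}\label{th:crit}
Let $f$ be a positive function on $A^*$. The bracket $f\br^\Lambda$ is Poisson if and only if:
\begin{enumerate}
\item equation \eqref{eq:simple} has a solution $\theta$, and $\Lambda$ satisfies \eqref{eq:Lambda};
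\item the bracket $\lb Y,Z\rb:=[Y,Z]_\Lambda-\theta(Y)Z+\theta(Z)Y$ makes $A$ a Lie algebroid, whose differential satisfies $d\theta=0$ and $d\beta=\theta\wedge\beta$;
\item $\{u,\log f\}^\Lambda=0$ and $\{Y^\ell,\log f\}^\Lambda=-\theta(Y)$ for all $u$ and $Y$.
\end{enumerate}
For basic $f$, condition (iii) reads $\theta=\rho^*d\log f$. One can replace $f$ by a basic function if $\beta=0$, and also if $\theta|_\K=0$ and $H^1(S,\R)=0$.
\end{thm}
\begin{proof}
We apply \eqref{eq:conf} to $\br^\Lambda$ with $\phi=\log f$. On $(u,u',Y^\ell)$ it reads
\[
\{u,\phi\}^\Lambda\rho(Y)u'=\{u',\phi\}^\Lambda\rho(Y)u .
\]
As $\rho$ is onto and $k\ge2$, this is equivalent to $\{u,\phi\}^\Lambda=0$ for all $u$. Then $\theta(Y):=-\{Y^\ell,\phi\}^\Lambda$ is tensorial in $Y$, although it might depend on $\mu$.

On $(u,Y^\ell,Z^\ell)$, equation \eqref{eq:conf} reads
\[
\delta_\Lambda(Y,Z)=\theta(Y)\rho Z-\theta(Z)\rho Y .
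\]
Lifting to $\K^\perp$ and pairing with $W$ shows that this is equivalent to \eqref{eq:Lambda}. Taking $Z=W$ gives \eqref{eq:simple}, so $\theta$ is independent of $\mu$ by uniqueness. The same equation says that $\rho$ maps $\lb\cdot,\cdot\rb$ to the Lie bracket.

On $(\phi,Y^\ell,Z^\ell)$, the cyclic sum in \eqref{eq:conf} cancels and we obtain
\[
d\theta(Y,Z)=\rho(Y)\theta(Z)-\rho(Z)\theta(Y)-\theta([Y,Z]_\Lambda)=0 .
\]
On $(Y^\ell,Z^\ell,W^\ell)$, the linear and basic parts of \eqref{eq:conf} are
\begin{equation}\label{eq:YZW}
\cyc\big([Y,[Z,W]_\Lambda]_\Lambda+\theta(Y)[Z,W]_\Lambda\big)=0,\qquad d_\Lambda\beta+\theta\wedge\beta=0 .
\end{equation}
Expanding the definition of $\lb\cdot,\cdot\rb$, we find $d\beta=d_\Lambda\beta+2\theta\wedge\beta$ and
\[
\cyc\lb Y,\lb Z,W\rb\rb=\cyc\big([Y,[Z,W]_\Lambda]_\Lambda+\theta(Y)[Z,W]_\Lambda-d\theta(Y,Z)W\big).
\]
So (ii) is equivalent to \eqref{eq:YZW} together with $d\theta=0$. This proves both implications.

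If $\beta=0$, restricting (iii) to the zero section gives $\theta=\rho^*d\log f|_{\mu=0}$. If $\theta|_\K=0$, then $\theta=\rho^*\vartheta$ for a 1-form $\vartheta$ on $S$. This form is closed by (ii), hence exact when $H^1(S,\R)=0$.
\end{proof}

\begin{remark}
If $\K=0$, $\beta=0$ and $\Lambda=0$, the criterion reduces to the $\phi$-simplicity condition of \cite{GNMa}. Lie algebroids with a 1-cocycle, as in (ii), appear in \cite{IgMa} in the description of linear Jacobi structures.
\end{remark}

\subsection{Two-dimensional shape spaces}

The next result is Chaplygin's multiplier theorem in our setting, compare \cite{BalFer,BBM,DGJ}. We call a volume form on $A^*$ \emph{basic} if it is invariant under translations along the fibres.

\begin{cor}\label{c:two}
Suppose that $k=2$ and that $\K$ has a frame $Z_a$ such that $I_a=Z_a^\ell+u_a$ are first integrals. There is an affine Hamiltonisation with basic $f$ if and only if $X$ preserves a basic volume. In that case the $I_a$ can be taken to be Casimirs.
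\end{cor}
\begin{proof}
Take $\Lambda$ from Theorem \ref{th:Cas}, so that $[Z_a,\cdot]_\Lambda=0$. As $k=2$, there is a 1-form $\vartheta$ on $S$ with $\delta_\Lambda(Y,Z)=\vartheta(\rho Y)\rho Z-\vartheta(\rho Z)\rho Y$. Thus $\rho^*\vartheta$ solves \eqref{eq:simple}, and Theorem \ref{th:crit} shows that exactness of $\vartheta$ is necessary for a Hamiltonisation with basic $f$.

Use the coordinates $(s^i,p_i,I_a)$, where $p_i=(\partial_i^h)^\ell$. Then
\[
\{s^i,p_j\}^\Lambda=\delta^i_j,\qquad \{p_1,p_2\}^\Lambda=\vartheta_2p_1-\vartheta_1p_2+w(s,I).
\]
The divergence of $X$ with respect to $ds\,dp\,dI$ is $\vartheta_i\dot s^i$. Hence $f^{-1}ds\,dp\,dI$, with $f$ basic, is invariant exactly when $\vartheta=d\log f$. In that case $P_i=p_i/f$ satisfy $f\{s^i,P_j\}^\Lambda=\delta^i_j$ and $f\{P_1,P_2\}^\Lambda=w/f$. These relations define a Poisson bracket.
\end{proof}

\section{Hamiltonisation by arbitrary Poisson brackets}\label{s:arb}

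In this section $V=0$, and nothing is assumed about $\rho$. We expand the unknown bracket at the rest states, as one does to obtain the conormal Lie algebroid of a coisotropic submanifold \cite{Wein}.

\begin{thm}\label{th:arb}
Suppose that $(\br^*,f)$ is a Hamiltonisation on a neighbourhood of the rest states over an open set $U\subset S$, on which $N=\ker\beta$ has constant rank. Put $f_0=f|_{\mu=0}$ and $\theta=\rho^*d\log f_0$. There is a 3-form $\Lambda$ over $U$ such that:
\begin{enumerate}
\item $i_W(d_\Lambda\beta+\theta\wedge\beta)=0$ for all $W\in N$;
\item the sections of $N$ are closed under $[\cdot,\cdot]_\Lambda$, and $N$ is a Lie algebroid with anchor $f_0\rho$ and bracket $f_0[\cdot,\cdot]_\Lambda$.
\end{enumerate}
In particular, if $\beta=0$, then $f_0\br^\Lambda$ is an affine Hamiltonisation over $U$.
\end{thm}
\begin{proof}
Expand $\br^*$ in a Taylor series in $\mu$, as $\sum_{j\ge-2}\br_{(j)}$. Here $\br_{(j)}$ sends functions homogeneous in $\mu$ of degrees $a$ and $a'$ to one of degree $a+a'+j$. The term $\br_{(-2)}$ is given by a 2-form on $A$, and $\br_{(-1)}$ is a linear bracket. Split the nonholonomic bracket in the same way, as $\br_\beta+\br_{\rm lin}$, and write $f=f_0(1+\zeta^\ell+\cdots)$ for a section $\zeta$ of $A$.

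The two lowest orders of $\{\cdot,H\}^*=f\{\cdot,H\}$ are
\[
\{\cdot,H\}_{(-2)}=f_0\{\cdot,H\}_\beta,\qquad
\{\cdot,H\}_{(-1)}=f_0\big(\{\cdot,H\}_{\rm lin}+\zeta^\ell\{\cdot,H\}_\beta\big).
\]
The first equation shows that $\br_{(-2)}$ is given by $f_0\beta$. By the second, Lemma \ref{l:lin} applies to $\br_{\rm lin}$ and $f_0^{-1}\br_{(-1)}-\zeta^\ell\br_\beta$. Hence, for some $\Lambda$, the linear bracket $\br_{(-1)}$ has anchor $f_0\rho$ and bracket of sections
\[
[Y,Z]'=f_0\big([Y,Z]_\Lambda-\beta(Y,Z)\zeta\big).
\]

By \eqref{eq:jac}, the terms of order $-3$ in the Jacobi identity say that $f_0\beta$ is closed for this anchor and bracket. Explicitly,
\[
f_0^2\big(d_\Lambda\beta+\theta\wedge\beta+i_\zeta\beta\wedge\beta\big)=0 .
\]
The last term is annihilated by $W\in N$, which proves (i). For sections $W,W'$ of $N$, condition (i) becomes $\beta([W,W']_\Lambda,\cdot)=0$. So these sections are closed under $[\cdot,\cdot]_\Lambda$, and $[W,W']'=f_0[W,W']_\Lambda$.

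The terms of order $-2$ in the Jacobi identity are
\[
\cyc\big(\{F_1,\{F_2,F_3\}_{(-1)}\}_{(-1)}+\{F_1,\{F_2,F_3\}_{(0)}\}_{(-2)}+\{F_1,\{F_2,F_3\}_{(-2)}\}_{(0)}\big)=0 .
\]
Basic functions, and the functions $W^\ell$ with $W$ in $N$, are Casimirs of $\br_{(-2)}$. On such functions only the first term survives. By \eqref{eq:jac}, this proves (ii).
\end{proof}

For purely kinetic Lagrangians with $\rho$ onto and $k\geq2$, the conditions of Theorem \ref{th:crit} are therefore necessary and sufficient for Hamiltonisation in the widest sense.

\begin{remark}
The rest states cannot be discarded. Let $\beta=0$ and let $\mathcal E$ be the Euler vector field of $A^*$. Since $[\mathcal E,X]=X$ and $\mathcal E(H)=2H$, the rank two bivector $X\wedge\mathcal E/2H$ Hamiltonises \emph{every} such system on $\{\mu\ne0\}$. This construction is due to Hojman \cite{Hoj}.
\end{remark}

\section{The Chaplygin sphere with gyrostat: description, reduced equations and Hamiltonisation}\label{s:desc}

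\subsection{Kinematics and reduced equations}

Let $n\ge3$. On $\so(n)$ we use $\langle Y,Z\rangle=-\frac12\operatorname{tr}YZ$, and we write $x\wedge y=xy^T-yx^T$, so that $\langle x\wedge y,W\rangle=x\cdot Wy$. The configuration of a balanced sphere of mass $m>0$ and radius $r>0$ is $(R,x)\in SO(n)\times\R^{n-1}$. Put $\omega=R^{-1}\dot R$, $\gamma=R^{-1}e_n$ and $D=mr^2$. The Lagrangian and the rolling constraint are
\[
L=\tfrac12\langle\I\omega,\omega\rangle+\tfrac m2|\dot x|^2+\langle B,\omega\rangle,\qquad \dot x=rR\omega\gamma .
\]
The inertia operator $\I$ is any symmetric positive definite operator on $\so(n)$, and $B\in\so(n)$ is the momentum of the gyrostat. We call $\I$ \emph{physical} if $\I\omega=J\omega+\omega J$ for a symmetric \emph{mass tensor} $J$.

Reduction by $SE(n-1)$ gives $A=S^{n-1}\times\so(n)$, with $v=\omega$ and
\[
\rho(Y)=-Y\gamma,\qquad g(Y,Z)=\langle\I_\gamma Y,Z\rangle:=\langle\I Y,Z\rangle+D\,Y\gamma\cdot Z\gamma .
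\]
In particular $\K_\gamma=\so(\gamma^\perp)$. With $\mu=\I_\gamma\omega$, the reduced equations are
\begin{equation}\label{eq:sphere}
\dot\mu=[\mu+B,\omega],\qquad\dot\gamma=-\omega\gamma .
\end{equation}

Define two brackets with anchor $\rho$ by setting, for constant $Y$ and $Z$,
\begin{equation}\label{eq:01}
\{Y^\ell,Z^\ell\}_0=-\langle\mu+B,[Y,Z]\rangle,\qquad
\{Y^\ell,Z^\ell\}_1=\{Y^\ell,Z^\ell\}_0-D\,Y\gamma\cdot\omega Z\gamma .
\end{equation}
The first is the Lie--Poisson bracket of $\mathfrak{se}(n)^*$ in the variables $(\mu+B,\gamma)$. We check below that the second is a gauge transformation of the nonholonomic bracket. For $n=3$ it is the bracket of \cite{BorMam,GMMP}.

Let $\xi$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection of $\mu+B$ onto $\K_\gamma$. Each adjoint orbit $\Oo$ of $SO(n-1)$ determines the \emph{momentum level}
\[
M_\Oo=\{(\gamma,\mu): R\xi R^{-1}\in\Oo\text{ whenever }R\in SO(n),\ R\gamma=e_n\}.
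\]
Both brackets \eqref{eq:01} restrict to $M_\Oo$. Indeed, for $\br_0$ the function $Y^\ell$ generates rotations of $(\mu+B,\gamma)$, and basic functions generate translations of $\mu$ along $\gamma\wedge\R^n$. The extra term in $\br_1$ involves only the latter directions.

A \emph{gauge Hamiltonisation on $M_\Oo$} is one of the form $f(\br_1+c)$, where the bivector $c$ on $M_\Oo$ annihilates basic functions. This notion includes all conformal rescalings of the almost symplectic forms of \cite{HGN}.

\subsection{Hamiltonisation}

\begin{thm}\label{th:sphere}
If $n=3$, or if $B=0$ and $\I$ is Ad-invariant, then \eqref{eq:sphere} has a global affine Hamiltonisation. In all other cases it has no gauge Hamiltonisation on any non-empty open subset of $A^*$.
\end{thm}

The case $n=3$ is the theorem of \cite{GMMP}, and the case of scalar $\I$ is due to \cite{HGN}. The only other Ad-invariant operators are the non-physical operators $a+a'*$ on $\so(4)$, where $*$ is the Hodge operator.

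\begin{thm}\label{th:level}
Let $n\ge4$, let $\I$ be physical with $J$ having $n$ distinct eigenvalues, and let $B$ be arbitrary. If $\Oo\ne\{0\}$, there is no gauge Hamiltonisation on any non-empty open subset of $M_\Oo$.
\end{thm}

\begin{thm}\label{th:wide}
Let $n\ge4$, and suppose that \eqref{eq:sphere} has a Hamiltonisation of any kind near some rest state.
\begin{enumerate}
\item If $B=0$, then $\I$ is Ad-invariant.
\item If $B\ne0$, then $\det\I_\gamma$ is invariant under $\gamma\mapsto e^{tB}\gamma$. For physical $\I$ this implies $JB=BJ$.
\end{enumerate}
Consequently, if $\I$ is physical and $J$ has distinct eigenvalues, there is no such Hamiltonisation for any $B$. The same holds for all $\I$ outside a proper algebraic subset.
\end{thm}

\begin{remark}\label{rmk:open}
For $B=0$, Theorems \ref{th:sphere} and \ref{th:wide} solve the problem on $A^*$ completely. We do not decide whether a Hamiltonisation that is not of gauge type exists when $B\ne0$ has the symmetry in (ii), as happens for a homogeneous sphere with a gyrostat. Nor do we exclude symplectic forms that are not of gauge type on a single level $M_\Oo$, or Hamiltonians other than the energy.
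\end{remark}

\section{The Chaplygin sphere with gyrostat: relation with the general theory}\label{s:proofs}

\subsection{The reduced bracket}

Let $[\cdot,\cdot]_0$ be the Lie algebroid bracket on $A$ that has anchor $\rho$ and equals the commutator on constant sections. Put
\[
\kappa(Y,Z)=Y\gamma\wedge Z\gamma\in\K_\gamma,\qquad t(Y,Z,W)=\langle\kappa(Y,Z),W\rangle=Y\gamma\cdot WZ\gamma .
\]
A constant section $Y$ corresponds to the vector field $(RY,rRY\gamma)$ on $Q$. The Lie bracket of two such fields is $(R[Y,Z],2rR[Y,Z]\gamma)$. Therefore $\beta(Y,Z)=-\langle B,[Y,Z]\rangle$ and
\[
g([Y,Z]_A-[Y,Z]_0,W)=D\,[Y,Z]\gamma\cdot W\gamma=D\,t(Y,Z,W)-D\cyc t(Y,Z,W).
\]
Since $\cyc t$ is a 3-form, we conclude that $\br_1=\br^\Lambda$ with $\Lambda=-D\cyc t$. Differentiating $g$ gives, for constant $Z$,
\begin{equation}\label{eq:gdot}
\rho(Y)\big(g(Z,Z)\big)=2D\,t(Y,Z,Z).
\end{equation}
Equations \eqref{eq:sphere} follow from \eqref{eq:01} and \eqref{eq:gdot}.

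\subsubsection*{Local expressions}

Let $s^i$ be analytic coordinates on $S^{n-1}$, and put $E_i=\partial_i^h$ and $p_i=E_i^\ell$. Let $M$ be either $A^*$ or $M_\Oo$. We use the variables $(s,p,\xi)$ on $M$, and denote by $\F$ the algebra of functions independent of $p$. Let $\I_\K$ be the compression of $\I$ to $\K_\gamma$, and $B_\gamma$ the projection of $B$ onto $\K_\gamma$. Then
\[
H=\tfrac12g^{ij}p_ip_j+H_\K,\qquad H_\K=\tfrac12\langle\xi-B_\gamma,\I_\K^{-1}(\xi-B_\gamma)\rangle\in\F .
\]

For both brackets \eqref{eq:01} we have $\{s^i,\cdot\}=\partial/\partial p_i$. They also agree whenever one argument lies in $\F$. On $\F$ they are the fibrewise Lie--Poisson bracket in $\xi$, and $\nabla_iF:=\{F,p_i\}_0\in\F$ for $F\in\F$. Finally, $C_{ij}:=-\{p_i,p_j\}_0$ lies in $\F$, and
\[
\{p_i,p_j\}_1=-C_{ij}-D\,G_{ij}^\ell-D\,t(E_i,E_j,v^lE_l),
\]
where $v^l=g^{lj}p_j$ and $G_{ij}=\I_\K^{-1}\kappa(E_i,E_j)$. The sections $G_{ij}$ span $\K$. The Jacobi identity for $\br_0$ gives
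\begin{equation}\label{eq:jac0}
(\nabla_i\nabla_j-\nabla_j\nabla_i)F=\{F,C_{ij}\}_0,\qquad\cyc\nabla_iC_{jl}=0 .
\end{equation}

\subsection{The obstruction to gauge Hamiltonisation}

\begin{prop}\label{p:obs}
Suppose that a non-empty open subset of $M$ carries a gauge Hamiltonisation. Then, for every $\gamma$, the function $H_\K$ is constant on the adjoint orbits of $SO(\gamma^\perp)$ that occur in $M$. Moreover, there is a section $\theta$ of $(\K^\perp)^*$ with
\begin{equation}\label{eq:theta}
D\,t(Y,W,W)=\theta(Y)g(W,W)-\theta(W)g(Y,W),\qquad Y,W\in\K^\perp ,
\end{equation}
and $\cyc\nabla_iG_{jl}^\ell=0$ over every point where $\theta$ vanishes.
\end{prop}
\begin{proof}
In this proof $\br$ denotes $\br_1+c$, where $c(\cdot,H)=0$ and $e^\phi\br$ is Poisson. We work on a small coordinate box and evaluate \eqref{eq:conf} on successive triples, with $F,F'\in\F$.

\emph{Step 1.} The triple $(s^i,s^j,p_j)$ with $i\ne j$ gives $\partial\phi/\partial p_i=0$, so $\phi\in\F$. The triple $(s^i,F,F')$ then gives $\{F,F'\}\in\F$.

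\emph{Step 2.} The triple $(s^i,F,p_j)$ gives $\partial\{F,p_j\}/\partial p_i=\{F,\phi\}\delta^i_j$. Hence $c(F,p_j)=\{F,\phi\}p_j+c_j(F)$, with $c_j(F)\in\F$. The equation $c(F,H)=0$ becomes
\[
\{F,\phi\}\,g^{ij}p_ip_j+c_j(F)v^j+c(F,H_\K)=0 .
\]
This is a polynomial in $p$ with coefficients in $\F$. Therefore
\begin{equation}\label{eq:step2}
\{F,\phi\}=0,\qquad c(F,p_j)=0,\qquad c(F,H_\K)=0 .
\end{equation}

\emph{Step 3.} Put $\theta_i=\nabla_i\phi\in\F$. The triple $(s^l,p_i,p_j)$ gives
\[
\{p_i,p_j\}=\theta_jp_i-\theta_ip_j+w_{ij},\qquad w_{ij}\in\F .
\]
By \eqref{eq:step2}, the equation $c(p_i,H)=0$ reads $c(p_i,p_j)v^j=0$. Its part linear in $p$ gives $w_{ij}=-C_{ij}-DG_{ij}^\ell$. Its quadratic part is \eqref{eq:theta}, with $\theta(E_i)=\theta_i$. Taking the trace in $W$ shows that $\theta$ depends only on $\gamma$ and extends analytically to $S^{n-1}$.

\emph{Step 4.} On the triple $(F,p_i,p_j)$ we have
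\begin{align*}
\Jac(F,p_i,p_j)&=\theta_j\nabla_iF-\theta_i\nabla_jF+\{F,w_{ij}\}+\{F,C_{ij}\}_0,\\
\cyc\{F,\phi\}\{p_i,p_j\}&=\theta_i\nabla_jF-\theta_j\nabla_iF,
\end{align*}
by \eqref{eq:jac0} and \eqref{eq:step2}. Thus $\{F,w_{ij}\}+\{F,C_{ij}\}_0=0$. Take $F=H_\K$, which $c$ annihilates by \eqref{eq:step2}. We obtain $D\{H_\K,G_{ij}^\ell\}_0=0$. As the $G_{ij}$ span $\K$, the function $H_\K$ is locally constant along the adjoint orbits.

\emph{Step 5.} The part of \eqref{eq:conf} on $(p_i,p_j,p_l)$ that is independent of $p$ is $\cyc(\theta_iw_{jl}-\nabla_iw_{jl})=0$. By \eqref{eq:jac0}, this means
\[
D\cyc\nabla_iG_{jl}^\ell=-\cyc\theta_iw_{jl}.
\]

This identity, equation \eqref{eq:theta} and the conclusion of Step 4 are analytic and independent of the coordinates $s^i$. As $M$ is connected, they hold everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{th:sphere}}

\subsubsection*{Existence}

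For $n=3$, in vector notation, $(\mu+B)\cdot\gamma$ is a first integral whose generator frames $\K$. The basic volume $(\det\I_\gamma)^{-1/2}d\mu\,d\gamma$ is invariant, see \cite[Section 6.4]{GMMP}. So Corollary \ref{c:two} applies.

Now let $B=0$ and let $\I$ be Ad-invariant. Substituting $\mu=\I\omega+D\,\omega\gamma\wedge\gamma$ into \eqref{eq:sphere} gives $\I_\gamma\dot\omega=[\I\omega,\omega]=0$. The number $\alpha=\langle\I^{-1}\sigma,\sigma\rangle$ is the same for all unit decomposable bivectors $\sigma$. Write $\omega=\omega'+\omega''$, with $\omega'\in\K_\gamma$, $\omega''=\I^{-1}(x\wedge\gamma)$ and $x\perp\gamma$. Then $\omega''\gamma=\alpha x$ and $\langle\I\omega'',\omega''\rangle=\alpha|x|^2$. Hence
\[
2H=(1+D\alpha)\langle\I\omega,\omega\rangle-D\alpha\langle\I\omega',\omega'\rangle .
\]

Consider the Lie--Poisson bracket in the variables $(\tilde\mu,\gamma)$, where $\tilde\mu=(1+D\alpha)\I\omega$. The function $\langle\I\omega',\omega'\rangle$ is invariant under rotations, and it depends only on $\gamma$ and on the projection of $\tilde\mu$ onto $\K_\gamma$. It is therefore a Casimir. So $H$ generates $\dot{\tilde\mu}=[\tilde\mu,\omega]=0$ and $\dot\gamma=-\omega\gamma$, which is $X$. This Poisson bracket is linear on $A^*$, so it equals some $\br^\Lambda$ by Lemma \ref{l:lin}.

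\subsubsection*{Non-existence}

Let $n\ge4$ and apply Proposition \ref{p:obs} with $M=A^*$. For each $\gamma$, the linear and quadratic parts of $H_\K$ are invariant functions on $\so(\gamma^\perp)$. This algebra has trivial centre, so $B_\gamma=0$ for all $\gamma$, and hence $B=0$. Moreover, each $\I_\K$ is Ad-invariant.

It follows that $\langle\I\sigma,\sigma\rangle$ is constant on the unit decomposable bivectors of each hyperplane. Two planes with a common line lie in a common hyperplane, so this constant $a$ does not depend on the hyperplane. A symmetric form on $\bigwedge^2\R^n$ whose quadratic form vanishes on decomposable bivectors is a 4-form. Thus $\I=a+\Phi$ for a 4-form $\Phi$, whose restriction to each $\gamma^\perp$ is $SO(\gamma^\perp)$-invariant. For $n=4$ this says that $\I$ is Ad-invariant. For $n\ge6$ it forces $\Phi=0$.

It remains to treat $n=5$. In a suitable orthonormal basis, $\I=a(1+\varepsilon*)$ on $\bigwedge^2\R^4$ and $\I=a$ on $\R^4\wedge e_5$, with $|\varepsilon|<1$. Then $\I_\K=a(1+\varepsilon\gamma_5*_\gamma)$, where $*_\gamma$ is the Hodge operator of the suitably oriented space $\gamma^\perp$. We must show that $\varepsilon=0$.

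At $\gamma=e_4$, the space $\K^\perp=\I^{-1}(\gamma\wedge\R^5)$ is spanned by
\[
W_5=e_4\wedge e_5,\qquad W_x=e_4\wedge x-\varepsilon\hat x\quad(x\in\R^3),
\]
where $\hat x\in\so(3)$ is given by $\hat xy=x\times y$. Every $W$ in this span has $W^2\gamma\in\R\gamma$. Hence $t(Y,W,W)=0$, and $\theta$ vanishes at $e_4$ by \eqref{eq:theta}. Proposition \ref{p:obs} now gives $\cyc[E_i,G_{jl}]_0=0$ at this point.

Put $G=\I_\K^{-1}\kappa$. Since $[E_i,E_j]_0\in\K$ and $G(\K,\cdot)=0$, the last equation says that the tensor
\[
d_0G(Y,Z,W)=\cyc\big([Y,G(Z,W)]_0-G([Y,Z]_0,W)\big)
\]
vanishes on $\K^\perp$ at $e_4$. We evaluate it on constant sections, for which $[Y,\kappa(Z,W)]_0=\kappa([Y,Z],W)+\kappa(Z,[Y,W])$. At points with $\gamma_5=0$ we obtain
\[
a\,d_0G(Y,Z,W)=\cyc\big(\kappa([Y,Z],W)-\varepsilon\,(\rho(Y)\gamma_5)*_\gamma\kappa(Z,W)\big).
\]
At $\gamma=e_4$ we have $[W_{e_1},W_{e_2}]\gamma=2\varepsilon e_3$, $[W_x,W_5]\gamma=0$, $\rho(W_x)=x$ and $\rho(W_5)=e_5$. Therefore
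\[
0=a\,d_0G(W_{e_1},W_{e_2},W_5)=-2\varepsilon\,e_3\wedge e_5-\varepsilon*_\gamma(e_1\wedge e_2).
\]
Since $*_\gamma(e_1\wedge e_2)=\pm e_3\wedge e_5$, we conclude that $\varepsilon=0$. \qed

\subsection{Proof of Theorem \ref{th:level}}

Take $J=\operatorname{diag}(J_1,\dots,J_n)$ with $J_1<\dots<J_n$, and put $q_{ij}=1/(J_i+J_j)$. Suppose that a gauge Hamiltonisation exists. By Proposition \ref{p:obs} at $\gamma=e_n$, the function $H_\K$ is constant on $\Oo$. Averaging over the diagonal matrices of $SO(n-1)$ removes its linear part, because $n-1\ge3$. Hence
\[
q(\xi)=\sum_{i<j<n}q_{ij}\,\xi_{ij}^2
\]
is constant on $\Oo$. The orbit contains an element $x\,e_1\wedge e_2+y\,e_3\wedge e_4+\xi'$ with $x\ne0$, where $\xi'$ involves only indices $\ge5$. For $n=4$ only the first term is present. Up to the signs of the entries, the orbit also contains all images of this element under permutations of $1,\dots,n-1$.

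For $n=4$ we obtain $q_{12}=q_{13}$, which is false. For $n\ge5$ we obtain
\[
x^2q_{12}+y^2q_{34}=x^2q_{34}+y^2q_{12}=x^2q_{14}+y^2q_{23}.
\]
The first equality gives $x^2=y^2$, and then $q_{12}+q_{34}=q_{14}+q_{23}$. But $J_1+J_4$ and $J_2+J_3$ lie strictly between $J_1+J_2$ and $J_3+J_4$, and the two pairs have the same sum. This contradicts the strict convexity of $z\mapsto1/z$. \qed

\subsection{Proof of Theorem \ref{th:wide}}

Here $N=\ker\beta$ is the centraliser of $B$ in $\so(n)$, so it has constant rank. Let $U$, $\theta$ and $\Lambda$ be as in Theorem \ref{th:arb}. If $B=0$, that theorem gives an affine Hamiltonisation over $U$, and (i) follows from Theorem \ref{th:sphere}.

Let $B\ne0$ and put $e(Y,Z)=[Y,Z]_\Lambda-[Y,Z]_0$. The tensor $g(e(Y,Z),W)$ differs from $D\,t(Y,Z,W)$ by a 3-form, so
\begin{equation}\label{eq:e}
g(e(B,Z),Z)=D\,t(B,Z,Z)=-D\,\gamma\cdot BZ^2\gamma .
\end{equation}
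This vanishes for $Z\in N$, because then $BZ^2$ is skew.

\emph{Step 1: $\theta(B)=0$.} Both brackets preserve the sections of $N$. By Theorem \ref{th:arb}(ii), the anchor $f_0\rho$ maps $f_0[\cdot,\cdot]_\Lambda$ to the Lie bracket on these sections. Hence
\[
e(B,Z)-\theta(B)Z+\theta(Z)B\in N\cap\K,\qquad Z\in N .
\]
The centraliser $N$ contains a Cartan subalgebra, whose dimension is $\lfloor n/2\rfloor\ge2$. So $\dim\rho(N)\ge2$ on a dense subset of $U$. At such points there is a non-zero $Z\in N$ that is $g$-orthogonal to $B$ and to $N\cap\K$. Pairing with $Z$ and using \eqref{eq:e} gives $\theta(B)=0$. By continuity this holds throughout $U$.

\emph{Step 2: invariance of the determinant.} Put $\mathcal L=e(B,\cdot)$. The form $\beta$ is closed with respect to $[\cdot,\cdot]_0$. Hence Theorem \ref{th:arb}(i), with $W=B$, reads
\[
\beta(\mathcal LY,Z)+\beta(Y,\mathcal LZ)=\theta(B)\beta(Y,Z)=0 .
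\]
Thus $\mathcal L$ preserves $N$ and induces an infinitesimally symplectic, hence traceless, map of $A/N$. Its trace on $N$ vanishes by \eqref{eq:e}. If $Y_a$ is a $g$-orthonormal basis of $A_\gamma$, then \eqref{eq:gdot} and \eqref{eq:e} give
\[
0=\operatorname{tr}\mathcal L=D\sum_at(B,Y_a,Y_a)=\tfrac12\,\rho(B)\log\det\I_\gamma .
\]
By analyticity this holds on all of $S^{n-1}$, which is the first claim in (ii).

\emph{Step 3: physical and generic operators.} Let $\Delta(\gamma)=\det\I_\gamma$ and $\mathfrak a=\{Y\in\so(n):\rho(Y)\Delta=0\}$. Suppose that $\I$ is physical, with $J$ diagonal. Then $\Delta$ is invariant under all sign changes of the coordinates, and these act on the $e_i\wedge e_j$ by distinct characters. So $\mathfrak a$ is spanned by some of the $e_i\wedge e_j$. If $e_i\wedge e_j\in\mathfrak a$, then $\Delta(e_i)=\Delta(e_j)$. On the other hand,
\[
\frac{\Delta(e_i)}{\Delta(e_j)}=\prod_{l\ne i,j}\frac{1+D/(J_i+J_l)}{1+D/(J_j+J_l)},
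\]
which equals $1$ only if $J_i=J_j$. Hence every element of $\mathfrak a$ commutes with $J$, and this completes (ii). If the $J_i$ are distinct, then $\mathfrak a=0$.

Finally, whenever $\mathfrak a=0$, item (ii) excludes $B\ne0$. Item (i) excludes $B=0$, since $\Delta$ is constant for Ad-invariant $\I$. The condition $\mathfrak a=0$ expresses the injectivity of a linear map that depends polynomially on $\I$. We have just seen that it holds for some $\I$, so it holds outside a proper algebraic subset. \qed

\begin{thebibliography}{99}

\bibitem{BalFer} P.~Balseiro and O.~E. Fernandez. Reduction of nonholonomic systems in two stages and Hamiltonization. \emph{Nonlinearity}, 28:2873--2912, 2015.

\bibitem{BaGa} P.~Balseiro and L.~C. Garc\'ia-Naranjo. Gauge transformations, twisted Poisson brackets and Hamiltonization of nonholonomic systems. \emph{Arch. Ration. Mech. Anal.}, 205:267--310, 2012.

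\bibitem{BalYap} P.~Balseiro and L.~P. Yapu. Conserved quantities and Hamiltonization of nonholonomic systems. \emph{Ann. Inst. H. Poincar\'e C}, 38:23--60, 2021.

\bibitem{BBM} A.~V. Bolsinov, A.~V. Borisov and I.~S. Mamaev. Geometrisation of Chaplygin's reducing multiplier theorem. \emph{Nonlinearity}, 28:2307, 2015.

\bibitem{BorMam} A.~V. Borisov and I.~S. Mamaev. Conservation laws, hierarchy of dynamics and explicit integration of nonholonomic systems. \emph{Regul. Chaotic Dyn.}, 13:443--490, 2008.

\bibitem{DGJ} V.~Dragovi\'c, B.~Gaji\'c and B.~Jovanovi\'c. Gyroscopic Chaplygin systems and integrable magnetic flows on spheres. \emph{J. Nonlinear Sci.}, 33:43, 2023.

\bibitem{Ehlers} K.~Ehlers, J.~Koiller, R.~Montgomery and P.~M. Rios. Nonholonomic systems via moving frames: Cartan equivalence and Chaplygin Hamiltonization. \emph{Progr. Math.}, 232:75--120, 2005.

\bibitem{FeKo} Yu.~N. Fedorov and V.~V. Kozlov. Various aspects of $n$-dimensional rigid body dynamics. \emph{Amer. Math. Soc. Transl. Ser. 2}, 168:141--171, 1995.

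\bibitem{GN10} L.~C. Garc\'ia-Naranjo. Reduction of almost Poisson brackets and Hamiltonization of the Chaplygin sphere. \emph{Discrete Contin. Dyn. Syst. Ser. S}, 3:37--60, 2010.

\bibitem{GNMa} L.~C. Garc\'ia-Naranjo and J.~C. Marrero. The geometry of nonholonomic Chaplygin systems revisited. arXiv:1812.01422.

\bibitem{GMMP} L.~C. Garc\'ia-Naranjo, J.~C. Marrero, D.~Mart\'in de Diego and P.~E. Petit Vald\'es. Almost-Poisson brackets for nonholonomic systems with gyroscopic terms and Hamiltonisation. arXiv:2309.11597.

\bibitem{GNMo} L.~C. Garc\'ia-Naranjo and J.~Montaldi. Gauge momenta as Casimir functions of nonholonomic systems. \emph{Arch. Ration. Mech. Anal.}, 228:563--602, 2018.

\bibitem{Hoch} S.~Hochgerner. Chaplygin systems associated to Cartan decompositions of semi-simple Lie algebras. arXiv:0907.0636.

\bibitem{HGN} S.~Hochgerner and L.~C. Garc\'ia-Naranjo. $G$-Chaplygin systems with internal symmetries, truncation, and an (almost) symplectic view of Chaplygin's ball. \emph{J. Geom. Mech.}, 1:35--53, 2009.

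\bibitem{Hoj} S.~A. Hojman. The construction of a Poisson structure out of a symmetry and a conservation law of a dynamical system. \emph{J. Phys. A}, 29:667--674, 1996.

\bibitem{IgMa} D.~Iglesias and J.~C. Marrero. Some linear Jacobi structures on vector bundles. \emph{C. R. Acad. Sci. Paris S\'er. I}, 331:125--130, 2000.

\bibitem{Jova} B.~Jovanovi\'c. Hamiltonization and integrability of the Chaplygin sphere in $\R^n$. \emph{J. Nonlinear Sci.}, 20:569--593, 2010.

\bibitem{vdSM} A.~J. van der Schaft and B.~M. Maschke. On the Hamiltonian formulation of nonholonomic mechanical systems. \emph{Rep. Math. Phys.}, 34:225--233, 1994.

\bibitem{Wein} A.~Weinstein. Coisotropic calculus and Poisson groupoids. \emph{J. Math. Soc. Japan}, 40:705--727, 1988.

\end{thebibliography}
\end{document}
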